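\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\HH}{{\cal H}}
\newcommand{\DD}{{\cal D}}
\newcommand{\NN}{{\cal N}}
\newcommand{\KK}{{\cal K}}
\newcommand{\SW}{{\cal S}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sH}{{\sf H}}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Densities of mass and energy in the inviscid limit of the complex Ginzburg--Landau equation with a degenerate force}
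\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limits, as $\nu\to0^+$, of stationary measures for the complex Ginzburg--Landau equation with a random force of size~$\sqrt\nu$. Shirikyan proved that the mass and the energy have densities under such a limit when every mode is forced. We show that on an interval one forced mode suffices, that two give a joint density, and that infinitely many make the limit infinite-dimensional. In dimensions two to four we allow infinitely many unforced modes and show that the singular part of the joint law comes from standing waves only. For all $d\le4$ we improve the exponent in the small-ball estimate and give a condition for the densities to be locally bounded. The proofs use It\^o's formula, an elliptic inequality for measures, and the concavity of the Schr\"odinger Hamiltonian in the action variables.
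\end{abstract}

\section{Introduction}
\label{s1}
Let $D\subset\R^d$, $d\le4$, be a bounded connected open set with smooth boundary. We deal with the problem
\begin{equation}\label{cgl}
\dot u-(\nu+i)\Delta u+i\lambda|u|^2u=\sqrt\nu\,\frac{\p}{\p t}\sum_{j=1}^\infty b_j\beta_j(t)e_j(x),\qquad u\bigr|_{\p D}=0,
\end{equation}
where $\nu\in(0,1]$ and $\lambda>0$. The $e_j$ are real orthonormal eigenfunctions of the Dirichlet Laplacian, with eigenvalues $\alpha_1<\alpha_2\le\cdots$, and the real and imaginary parts of the~$\beta_j$ are independent standard Brownian motions. As in~\cite{KS04,Shi11}, the numbers $b_j\ge0$ satisfy
$$
B_1=\sum_j\alpha_jb_j^2<\infty,\qquad M=\sup_{x\in D}\sum_jb_j^2e_j^2(x)<\infty.
$$
We assume that the set $J=\{j\ge1:b_j\ne0\}$ of forced modes is not empty, and put
$$
B_0=\sum_jb_j^2,\qquad b_*=\max_jb_j,\qquad \kappa=B_0/b_*^2\ge1.
$$
Kuksin and Shirikyan~\cite{KS04} proved that~\eqref{cgl} has stationary measures~$\mu_\nu$ and that they form a tight family on~$L^2$. A weak limit~$\mu$ of a sequence $\mu_{\nu_k}$ with $\nu_k\to0$ will be called an {\it inviscid limit}. It is the law of a stationary process formed by solutions of the nonlinear Schr\"odinger equation
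\begin{equation}\label{nls}
i\dot v=\NN(v),\qquad \NN(v):=-\Delta v+\lambda|v|^2v,
\end{equation}
which conserves the mass and the energy
$$
\HH_0(u)=\frac12\int_D|u|^2dx,\qquad \HH_1(u)=\int_D\Bigl(\frac12|\nabla u|^2+\frac\lambda4|u|^4\Bigr)dx.
$$

The question of how spread out such a limit is goes back to Kuksin~\cite{Kuk08}, who treated the 2D Navier--Stokes system with a non-degenerate force by means of Krylov's estimate. For~\eqref{cgl}, Shirikyan~\cite{Shi11} used local times to prove that $\mu\{\|u\|\le\delta\}\le C\delta$ and that, if {\it all\/} the~$b_j$ are non-zero, then each of~$\HH_0$ and~$\HH_1$ has a density under~$\mu$. His method has since been applied to other Schr\"odinger equations, again with a non-degenerate force~\cite{Sy21,LS26}. Related results are the averaging theorem of Kuksin and Piatnitski for the KdV equation with a non-degenerate force~\cite{KP08} and the infinite-dimensionality theorem of F\"oldes and Sy for fluid models with infinitely many integrals~\cite{FS24}. We prove the following theorem, in which
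$$
\SW=\{u\in H^2\cap H_0^1:\NN(u)=\gamma u\mbox{ for some }\gamma\in\R\}
$$
is the set of standing waves.

\begin{mt}
Every inviscid limit~$\mu$ has the following properties.
\begin{itemize}
\item[\bf(A)] For any $d\le4$ and $\delta>0$, we have $\mu\{\|u\|\le\delta\}\le C\delta^{2\kappa}$.
\item[\bf(B)] If $d=1$, then the laws of~$\HH_0$ and~$\HH_1$ have densities, with no further condition on the force. If $|J|\ge2$, then the pair $(\HH_0,\HH_1)$ has a density on~$\R^2$. Moreover, $\mu$~vanishes on all Borel subsets of~$L^2$ of Hausdorff dimension less than~$|J|\le\infty$.
\item[\bf(C)] If $2\le d\le4$, then there are integers $N^*\ge N$, $N=1,2,\dots$, depending only on~$D$ and~$\lambda$, with the following property. If $J\supset\{N,\dots,N^*\}$ for infinitely many~$N$, then the laws of~$\HH_0$ and~$\HH_1$ have densities, and the singular part of their joint law is exactly the image of~$\mu|_\SW$.
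\item[\bf(D)] For any $d\le4$, if $b_j\ge cj^{-m}$ for all~$j$ and some $c,m>0$, then the densities of~$\HH_0$ and~$\HH_1$ are bounded on compact subsets of~$(0,\infty)$.
\end{itemize}
\end{mt}

The condition in~(C) holds if only finitely many modes are unforced. It also holds for a residual family of sets~$J$, some of which have lower density zero. The numbers~$N^*$ come from a compactness argument and are not explicit.

The methods of~\cite{Kuk08,Shi11} show that a singular part can only be carried by solutions on which the force does not move the functional in question. For a degenerate force such solutions may exist: if $D=(0,\pi)$ and only~$\sin x$ is forced, the solutions built from the modes~$\sin2kx$ are of this kind for both functionals. The main point of the paper is that, for $d=1$, the measure~$\mu$ cannot charge them, since otherwise a forced mode would be tangent to an invariant torus at all times.

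We do not reach the cleanest conceivable statement, that $(\HH_0,\HH_1)$ has a joint density for every non-zero force and every $d\le4$. For $d=1$ only the joint law with a single forced mode is left. For $d\ge2$ we do not treat finite~$J$, and we do not know whether $\mu(\SW)=0$. Heuristically, the latter may well be false, because the mass may condense on ground states; compare~\cite{Cha14,SW26}.

The results are restated in Section~\ref{s3.1} and proved in Sections~\ref{s3.2}--\ref{s3.6}.

\subsection*{Notation}
We write $\langle u,w\rangle=\int u\bar w\,dx$ and $(u,w)=\Re\langle u,w\rangle$. The norms of~$L^2$ and~$H^s$ are~$\|\cdot\|$ and~$\|\cdot\|_s$. Function spaces are regarded as real, and $df(u)[w]$ is the derivative of~$f$ at~$u$ in the direction~$w$. We set $\Z_*=\Z\setminus\{0\}$, $e_{-j}=ie_j$, $b_{-j}=b_j$, $\alpha_{-j}=\alpha_j$, $u_j=(u,e_j)$, and $|u|_s^2=\sum_{j\in\Z_*}\alpha_j^su_j^2$. The space~$E_J$ consists of finite complex linear combinations of the~$e_j$, $j\in J$. Positive constants $C,c$ never depend on~$\nu$ or on the choice of~$\mu_\nu$.

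\section{Preliminaries}
\label{s2}

\subsection{Stationary measures and a priori estimates}
\label{s2.1}
Let $u(t)$ be a stationary solution of~\eqref{cgl} in~$H_0^1$ with law~$\mu_\nu$. The functionals~$F$ used below have It\^o differentials of the form
$$
dF(u(t))=\nu\,LF\,dt+\sqrt\nu\sum_{j\in\Z_*}b_j\,\p_jF\,dw_j,\qquad \p_jF=dF[e_j],
$$
where the~$w_j$ are independent real Brownian motions and~$LF$ does not depend on~$\nu$. With $Q(F,F')=\sum_{j\in\Z_*}b_j^2\,\p_jF\,\p_jF'$, we have
$$
L(FF')=F\,LF'+F'LF+Q(F,F'),\quad L\varphi(F)=\varphi'(F)LF+\tfrac12\varphi''(F)Q(F,F).
$$
Put $X=\|u\|^2$, $Y=1+\HH_1$, and $G=\|\nabla u\|^2$. By~\cite[Proposition~2.1]{Shi11},
\begin{align*}
LX&=2(B_0-G),& Q(X,X)&=4a,\quad a:=\sum_{j\in\Z_*}b_j^2u_j^2,\\
LY&=B_1-\DD+2\lambda\sum_{j\ge1}b_j^2(|u|^2,e_j^2),& Q(Y,Y)&=\Xi:=\sum_{j\in\Z_*}b_j^2(\NN(u),e_j)^2,
\end{align*}
where
$$
\DD=\|\Delta u\|^2+2\lambda(|u|^2,|\nabla u|^2)+\lambda(u^2,(\nabla u)^2)\ge\|\Delta u\|^2+\lambda\bigl\||u|\nabla u\bigr\|^2.
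$$
We also set $Z=Y^{-3/4}\DD$ and $W=\exp(KY^{1/4})$, where $K>0$ is a parameter.

\begin{lemma}\label{l2.1}
For $u\in H^2\cap H_0^1$ and $h,K>0$, we have
\begin{gather}
LY\le CY^{1/2}-\DD,\qquad \Xi\le CY^{3/2},\qquad |Q(X,Y)|\le CXY^{1/2},\label{2.1}\\
Z\ge cY^{1/4}-C,\qquad 1+G\le C_hXZ\quad\mbox{if }\HH_1\ge h,\label{2.2}\\
LW\le(C_K-KZ/4)\,W,\qquad |Q(X,W)|\le C_KXW.\label{2.3}
\end{gather}
\end{lemma}

\begin{proof}
Inequalities~\eqref{2.1} follow from the bounds $\alpha_jb_j^2\le B_1$ and
$$
\sum_{j\in\Z_*}b_j^2(f,e_j)^2\le M\|f\|_{L^1}^2,\quad \|u\|_{L^3}^3\le\|u\|\,\|u\|_{L^4}^2,\quad X\le C\|u\|_{L^4}^2 .
$$
They imply~\eqref{2.3} by the chain rule. The embedding $H_0^1\subset L^4$, applied to~$|u|^2$, gives $\lambda\|u\|_{L^8}^4\le C\DD$. Hence $\DD\ge c\HH_1$, which proves the first part of~\eqref{2.2}. Next, $G^2\le X\DD$ and $\lambda\|u\|_{L^4}^6\le\lambda X\|u\|_{L^8}^4\le CX\DD$. Thus $X\DD\ge c_hY^{3/2}$ when $\HH_1\ge h$, and then $1+G\le1+(X\DD)^{1/2}\le C_hX\DD Y^{-3/4}$.
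\end{proof}

\begin{lemma}\label{l2.2}
Let $F\ge0$ be a $C^2$ function of~$(X,Y)$ such that $LF\le V-U$ with $U,V\ge0$. Then $\E\,U\le\E\,V$.
\end{lemma}

\begin{proof}
The function $F_n=n(1-e^{-F/n})$ is bounded, and $LF_n\le V-e^{-F/n}U$. Write It\^o's formula on~$[0,1]$, localise the stochastic integral, take expectations, and remove the localisation. Stationarity gives $\E\,e^{-F/n}U\le\E\,V$, and we let $n\to\infty$.
\end{proof}

For $K\ge8$, inequalities~\eqref{2.2} and~\eqref{2.3} give $LW\le C_K-W(1+Z)$. Therefore
\begin{equation}\label{2.4}
\E\,W(1+Z)\le C_K\quad\mbox{for every }K>0.
\end{equation}
In particular, $\E\,\DD+\E\,Y^2\|u\|_2^2\le C$, so that the convergence $\mu_{\nu_k}\to\mu$ holds weakly on~$H_0^1$.

We call~$f$ a {\it first integral\/} if either $f=\HH_1$, or $f\in C^\infty(L^2,\R)$ and $df(u)[i\NN(u)]=0$ for $u\in H^2\cap H_0^1$. In the second case It\^o's formula in~$L^2$ gives
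\begin{equation}\label{2.5}
Lf=df[\Delta u]+\frac12\sum_{j\in\Z_*}b_j^2\,d^2f[e_j,e_j].
\end{equation}
The sets $\{\HH_1\le R\}$ are compact in~$L^2$. Hence, for any first integrals $f,f'$,
\begin{equation}\label{2.6}
|Lf|\le C_R(1+\DD),\qquad |Q(f,f')|\le C_R\qquad\mbox{on }\{\HH_1\le R\},
\end{equation}
and $Q(f,f')$ is continuous on~$H_0^1$.

By~\cite{KS04}, for each inviscid limit~$\mu$ there is a stationary process $v(t)$, $t\ge0$, such that~$v(t)$ has law~$\mu$ and almost every trajectory solves~\eqref{nls}. Since $\|\NN(u)\|\le CY\|u\|_2$, estimate~\eqref{2.4} and Fatou's lemma show that almost surely $v\in L^2_{\rm loc}(\R_+,H^2)$ and $\NN(v),\dot v\in L^2_{\rm loc}(\R_+,L^2)$. Consequently $v\in C(\R_+,H_0^1)$, and by the chain rule all first integrals are constant along~$v$.

\subsection{An elliptic inequality for measures}
The following form of the Aleksandrov--Krylov estimate is contained in~\cite[Theorem~2.1]{BKR01}. For $n=1$ it is elementary, since the derivative of~$Am$ is then a finite measure.

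\begin{theorem}\label{t2.3}
Let $m$ be a finite non-negative Borel measure on~$\R^n$, and let~$A$ be a bounded Borel field of non-negative symmetric matrices such that
$$
\Bigl|\int\sum_{i,l}A_{il}\,\p_i\p_l\varphi\,dm\Bigr|\le C\|\varphi\|_{C^1}\quad\mbox{for all }\varphi\in C_0^\infty(\R^n).
$$
Then the measure $(\det A)^{1/n}m$ is absolutely continuous.
\end{theorem}

\subsection{Birkhoff coordinates}
\label{s2.3}
Consider~\eqref{nls} with $\lambda=2$ on $\T=\R/\Z$, and set $\sM=\int_\T|u|^2$ and $\sH=\int_\T(|u_x|^2+|u|^4)$. We use the following known facts.

\smallskip
{\bf(F1)} \cite{GK14}, see also \cite[Theorem~2.1]{KST17}. There is a real-analytic diffeomorphism $z=(z_n)_{n\in\Z}:L^2(\T)\to\ell^2(\Z,\C)$. For each integer $m\ge1$, it restricts to a real-analytic diffeomorphism of~$H^m(\T)$ onto the space of sequences with $(n^mz_n)\in\ell^2$. It is symplectic:
\begin{equation}\label{2.7}
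\Im\langle w,w'\rangle=\sum_n\Im\bigl(dz_n[w]\,\overline{dz_n[w']}\bigr).
\end{equation}
The Hamiltonian~$\sH$ is an analytic function of the actions $I_n=|z_n|^2$, and on~$H^1$ the flow~$\Phi_t$ is given by $z_n\mapsto e^{-it\omega_n}z_n$ with $\omega_n=\p\sH/\p I_n$.

\smallskip
{\bf(F2)} The map $(\omega_n-4\pi^2n^2)_{n\in\Z}:H^1(\T)\to\ell^\infty$ is real analytic~\cite[Corollary~2.1]{KST17}. The map~$\Phi_t$ extends to a real-analytic map of~$L^2(\T)$, by the contraction argument of~\cite{Bou93}.

\smallskip
{\bf(F3)} \cite{GK14}. The discriminant $T(\zeta,u)$ of the Zakharov--Shabat operator is entire in $(\zeta,u,\bar u)$. It equals $2\cos\zeta+O(e^{|\Im\zeta|}/|\zeta|)$, uniformly on bounded subsets of the complexification of~$H^1$. The zeros of $T^2-4$ are real numbers $\zeta_n^-\le\zeta_n^+<\zeta_{n+1}^-$, and $(-1)^nT\ge2$ on $[\zeta_n^-,\zeta_n^+]$. Each of these segments contains one zero~$c_n$ of $T'=\p_\zeta T$; these zeros are simple, and there are no others. The gap $g_n=(\zeta_n^-,\zeta_n^+)$ is non-empty if and only if~$n$ belongs to $S(u):=\{n:z_n(u)\ne0\}$. In that case $c_n\in g_n$, and
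\begin{equation}\label{2.8}
I_n=\frac2\pi\int_{g_n}y\,d\zeta,\qquad y:=\mathop{\rm arccosh}(|T|/2).
\end{equation}

{\bf(F4)} \cite[Section~3]{KM17}, where our~$k$ is~$iF$. Let $S=S(u)$ be finite, and put
$$
p=\prod_{n\in S}(\zeta-c_n),\qquad R=\prod_{n\in S}\sqrt{(\zeta-\zeta_n^-)(\zeta-\zeta_n^+)}\sim\zeta^{|S|}.
$$
The quasi-momentum~$k$ is holomorphic outside the closures of the~$g_n$, $n\in S$. It satisfies $k'=p/R$, $k(\zeta\pm i0)=\pi n\pm iy(\zeta)$ on~$g_n$, and
\begin{equation}\label{2.9}
k=\zeta-\frac{\sM}{2\zeta}-\frac{\sf P}{4\zeta^2}-\frac{\sH}{8\zeta^3}+O(\zeta^{-4})\quad\mbox{at infinity},
\end{equation}
where~$\sf P$ is the momentum.

\section{Main results}
\label{s3}

\subsection{Formulation}
\label{s3.1}
We begin with estimates that are uniform in the viscosity.

\begin{theorem}\label{t3.1}
Let $d\le4$, and let $\mu_\nu$ be any stationary measure for~\eqref{cgl}.
\begin{itemize}
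\item[\bf(i)] We have $\mu_\nu\{\|u\|\le\delta\}\le C\delta^{2\kappa}$ for all $\delta\ge0$.
\item[\bf(ii)] Suppose that $b_j\ge cj^{-m}$ for all~$j$. Then for each segment $\Lambda\subset(0,\infty)$ there is~$C_\Lambda$ such that, for all continuous $g\ge0$ supported in~$\Lambda$,
$$
\int\bigl(g(\HH_0)+g(\HH_1)\bigr)\,d\mu_\nu\le C_\Lambda\int_\R g(x)\,dx.
$$
\end{itemize}
\end{theorem}

Both inequalities pass to weak limits on~$H_0^1$, and this gives~(A) and~(D). The proof of~(i) also covers $\lambda=0$, with one constant for all $\lambda\in[0,1]$. Suppose that $\lambda=0$ and that the force has exactly~$N$ non-zero coefficients, all equal. Then $\kappa=N$, and the stationary measure is a non-degenerate Gaussian on~$\C^N$. So the exponent~$2\kappa$ is attained in this case. We do not claim that it is optimal for a fixed $\lambda>0$.

Assertions~(B) and~(C) rest on two propositions. The first is a vector-valued version of the non-concentration estimates in~\cite{Kuk08,Shi11}, stated for whole trajectories.

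\begin{proposition}\label{p3.2}
Let $\mu$ be an inviscid limit, and let~$v$ be the associated process.
\begin{itemize}
\item[\bf(i)] Let $f=(f_1,\dots,f_n)$ consist of first integrals, and let $\Gamma\subset\R^n$ be a Borel set of Lebesgue measure zero. Then for almost every trajectory with $f(v(0))\in\Gamma$ there is a unit vector $\theta\in\R^n$ such that
$$
\sum_i\theta_i\,df_i(v(t))[w]=0\quad\mbox{for all $t\ge0$, $w\in E_J$}.
$$
\item[\bf(ii)] Let $z\in C^\infty(L^2,\C)$ be such that $|z|^2$ is a first integral. Then $dz(u)$ vanishes on~$E_J$ for $\mu$-almost every~$u$ with $z(u)=0$.
\end{itemize}
\end{proposition}

The second says that, at fixed mass, the Hessian of~$\sH$ in the actions is negative definite.

\begin{proposition}\label{p3.3}
Let $u,w\in H^1(\T)$ be such that $(u,w)=0$ and $dz_n(u)[w]=0$ for $n\notin S(u)$. Then
$$
\sum_{n\in\Z}d\omega_n(u)[w]\,dI_n(u)[w]\le0,
$$
and equality holds only if $dI_n(u)[w]=0$ for all~$n$.
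\end{proposition}

The dependence of~$\sH$ on small actions is studied in~\cite{Kor09}, and concavity for the KdV equation in~\cite{KMMT16,Hua26}. The residue computation and the counting of zeros in our proof follow the approach of Krichever and of Bikbaev and Kuksin~\cite{BK93} to the non-degeneracy of finite-gap frequencies. We need strictness at arbitrary infinite-gap potentials, and so we give a complete argument.

\subsection{Proof of Proposition~\ref{p3.2}}
\label{s3.2}
Fix an integer $R\ge1$ and a non-negative $\chi\in C_0^\infty(\R)$ equal to~$1$ on~$[0,R]$. For smooth~$\varphi$, stationarity, \eqref{2.4} and~\eqref{2.6} give
\begin{equation}\label{3.1}
\E\,L\bigl(\chi(\HH_1)\varphi(f)\bigr)=0.
\end{equation}

{\it Proof of~{\rm(i)}}.
Let $\varphi\in C_0^\infty(\R^n)$. By~\eqref{2.6}, the terms of~\eqref{3.1} without second derivatives of~$\varphi$ are bounded by~$C\|\varphi\|_{C^1}$. Letting $\nu_k\to0$, we obtain
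$$
\Bigl|\int\chi(\HH_1)\sum_{i,l}Q(f_i,f_l)\,(\p_i\p_l\varphi)(f)\,d\mu\Bigr|\le C\|\varphi\|_{C^1}.
$$
Let $m$ be the image of the measure~$\chi(\HH_1)\mu$ under~$f$. Let~$A$ be the conditional mean of the matrix $(Q(f_i,f_l))$ given~$f$, with respect to the same measure. By Theorem~\ref{t2.3}, $\det A=0$ $m$-almost everywhere on~$\Gamma$. Choose a Borel field of unit vectors~$\theta$ with $A\theta=0$ $m$-almost everywhere on~$\Gamma$. Then
$$
\int_{\{f\in\Gamma\}}\chi(\HH_1)\sum_{j\in\Z_*}b_j^2\Bigl(\sum_i\theta_i(f)\,\p_jf_i\Bigr)^2d\mu=0 .
$$
Each $v(t)$ has law~$\mu$, while $f$ and~$\HH_1$ are constant along~$v$. Hence almost every trajectory with $f(v(0))\in\Gamma$ and $\HH_1(v(0))\le R$ satisfies the required relation at rational times, with $\theta=\theta(f(v(0)))$. By continuity it does so at all times. It remains to take the union over~$R$.

\smallskip
{\it Proof of~{\rm(ii)}}.
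Let $f=|z|^2$. By~\eqref{2.5}, on the support of~$\chi(\HH_1)$ we have
$$
Lf=\sum_{j\in\Z_*}b_j^2|\p_jz|^2+O\bigl(\sqrt f\,(1+\DD)\bigr),\quad Q(f,f)\le Cf,\quad |Q(f,Y)|\le C\sqrt f.
$$
Given $\e\in(0,1)$, choose a smooth~$\varphi$ on~$[0,\infty)$ such that
$$
\varphi(0)=0,\quad\varphi'(0)=1,\quad0\le\varphi'\le1,\quad\varphi'=0\mbox{ on }[\e,\infty),\quad|s\varphi''(s)|\le\e.
$$
This is possible because $\int_0^\e ds/s=\infty$. Then $0\le\varphi\le\e$, and~\eqref{3.1} gives
$$
\E\,\chi(\HH_1)\varphi'(f)\sum_{j\in\Z_*}b_j^2|\p_jz|^2\le C\sqrt\e.
$$
Let $\nu_k\to0$, restrict the integral to $\{f=0\}$, and let $\e\to0$. \qed

\subsection{Proof of Proposition~\ref{p3.3}}
\label{s3.3}
A dot denotes the derivative along a curve of potentials, and a prime the derivative in~$\zeta$. In Steps~1--3 the curve consists of potentials with a fixed finite set $S=S(u)$ of cardinality $N\ge1$. The points~$\zeta_n^\pm$ and~$c_n$, $n\in S$, are simple zeros, so they vary smoothly. We put $h_n=y(c_n)$.

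\smallskip
{\it Step 1: the frequencies}.
There is a unique real polynomial~$\tilde p$ of degree~$N+1$ such that $\tilde p/R=2\zeta+O(\zeta^{-1})$ and $\int_{g_n}\tilde p/|R|\,d\zeta=0$ for $n\in S$. Indeed, the first condition fixes the two leading coefficients, and a polynomial of degree less than~$N$ satisfying the other conditions has a zero in each gap and hence vanishes. Outside the closed gaps, $\tilde p/R$ has a single-valued primitive $q=\zeta^2+O(\zeta^{-1})$, which takes the same real value~$q_n$ at the two ends of~$g_n$.

Like~$R$, the functions $k-\pi n$ and $q-q_n$ change sign across~$g_n$, and they are~$O(|R|)$ at its ends. Since $y>0$ on~$g_n$ and $p(\zeta_n^\pm)\ne0$, near~$\bar g_n$ we have
\begin{equation}\label{3.2}
k-\pi n=RA,\qquad q-q_n=(k-\pi n)B,
\end{equation}
with $A,B$ holomorphic and $A\ne0$. By Cauchy's formula, $A$ and~$B$ vary smoothly along the curve. In particular, $R\dot k$ is holomorphic near~$\bar g_n$.

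Let $[f]_n=\frac i\pi\oint f\,d\zeta$, where the contour goes counterclockwise around~$\bar g_n$. By~\eqref{2.8}, $[k]_n=I_n$. If~$f$ is holomorphic outside the closed gaps, then $\sum_n[f]_n$ is~$-2$ times the coefficient of~$\zeta^{-1}$ at infinity. Take $f=q\dot k$. Since $(q-q_n)\dot k$ is holomorphic near~$\bar g_n$, expansion~\eqref{2.9} gives $\sum_nq_n\dot I_n=\dot\sH/4$. The numbers~$\dot I_n$, $n\in S$, are arbitrary, so $\omega_n=4q_n$ for $n\in S$.

\smallskip
{\it Step 2: the Hessian}.
Define~$\sigma$ and the real numbers~$r_n$ by
$$
\sigma=\frac{q'}{k'}=\frac{\tilde p}{p}=2\zeta+{\rm const}-\sum_{n\in S}\frac{r_n}{\zeta-c_n},
$$
and set $\Theta=\dot k\,(\dot q-\sigma\dot k)$. By~\eqref{3.2}, near~$\bar g_n$ we have
$$
\Theta-\dot q_n\dot k=\dot k\,(k-\pi n)\bigl(\dot B-B'R\dot k/p\bigr).
$$
This function is meromorphic, and its only possible pole is~$c_n$. The functions $\dot k(\dot q-\dot q_n)$ and~$\dot k^2$ are holomorphic at~$c_n$, and $\dot k^2(c_n)=-\dot h_n^2$ because $y'(c_n)=0$. So the residue is $-r_n\dot h_n^2$, and $[\Theta]_n=\dot q_n\dot I_n+2r_n\dot h_n^2$. At infinity, $\Theta=-\dot\sM^2/(2\zeta)+O(\zeta^{-2})$. Summing over~$n$, we get
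\begin{equation}\label{3.3}
\sum_{n\in S}\dot\omega_n\dot I_n=4\dot\sM^2-8\sum_{n\in S}r_n\dot h_n^2.
\end{equation}

{\it Step 3: a lower bound for~$r_n$}.
On each gap $y'=\pm p/|R|$, so that $\int_{g_n}p/|R|\,d\zeta=0$. Thus, for real~$t$, the polynomial $\tilde p-tp$ has a zero in each of the~$N$ gaps. Its degree is $N+1$, so all its zeros are real. Therefore~$\sigma$ takes no real values in the upper half-plane. As $\sigma\sim2\zeta$, we have $\Im\sigma>0$ there, and hence all $r_n\ge0$.

It follows that $\sigma_n:=\sigma+r_n/(\zeta-c_n)$ satisfies $\sigma_n'\ge2$ on~$g_n$. Put
$$
\tau_n=\int_{g_n}\frac{-y'}{\zeta-c_n}\,d\zeta=\int_{g_n}\frac{|T'|\,d\zeta}{|\zeta-c_n|\sqrt{T^2-4}}\in(0,\infty).
$$
Since $\int_{g_n}\sigma y'd\zeta=\pm\int_{g_n}\tilde p/|R|\,d\zeta=0$, integration by parts gives $r_n\tau_n=\int_{g_n}\sigma_n'y\,d\zeta\ge\pi I_n$. By~\eqref{3.3}, for each $n\in S$,
\begin{equation}\label{3.4}
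\sum_l\dot\omega_l\dot I_l\le4\dot\sM^2-8\pi I_n\tau_n^{-1}\dot h_n^2 .
\end{equation}

{\it Step 4: general potentials}.
Let $u,w$ be as in the proposition. The case $u=0$ is trivial. Otherwise, truncate the sequences $z(u)$ and $dz(u)[w]$ to $|l|\le N'$. This gives finite-gap potentials and tangent vectors to which~\eqref{3.4} applies, and they converge to~$u$ and~$w$ in~$H^1$. By~(F1) and~(F2), $(\dot\omega_l)$ converges in~$\ell^\infty$ and $(\dot I_l)$ converges in~$\ell^1$. On the open set $\{z_n\ne0\}$, the function~$\tau_n$ is continuous and~$h_n$ is smooth. Hence~\eqref{3.4} holds at~$u$ in the direction~$w$, for every $n\in S(u)$. Since $\dot\sM=2(u,w)=0$, the required inequality follows.

In the case of equality, $\dot h_n=0$ for $n\in S(u)$. As $|T(c_n)|=2\cosh h_n$ and $T'(c_n)=0$, this means that $\dot T(c_n)=0$. The same is true for $n\notin S(u)$, because the smooth function $(-1)^nT(c_n)\ge2$ then has a minimum at~$u$. So $\dot T/T'$ is entire. By~(F3) and Cauchy's estimates, it tends to zero uniformly on the circles $|\zeta|=\pi(l+\frac12)$. Therefore $\dot T\equiv0$, and~\eqref{2.8} gives $\dot I_n=0$ for $n\in S(u)$. For the other~$n$ this is obvious. \qed

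\subsection{Proof of Theorem~\ref{t3.1}}
\label{s3.4}
Throughout this subsection, $0<\delta\le1$ and $\rho=X+\delta$.

\smallskip
{\it Proof of~{\rm(i)}}.
Let $r=b_*^2X-a\ge0$. We first show that
\begin{equation}\label{3.5}
G-\kappa r/\rho\le C\rho\,(1+Z).
\end{equation}
For $\HH_1\ge1$ this follows from~\eqref{2.2}. For $\HH_1\le1$ we have $\DD\le2Z$. Choose~$N$ such that $b_j^2\le b_*^2/2$ for $j>N$. Then $\sum_{|j|>N}u_j^2\le2r/b_*^2$, whence
$$
G\le\alpha_NX+C\sqrt r\,\|\Delta u\|\le\alpha_NX+\kappa r/\rho+C\rho\DD.
$$
This proves~\eqref{3.5}.

Let $0<p\le\kappa$, and let $g\ge0$ be a continuous function with $\int_0^\infty g\le1$. Set
$$
\psi_0(x)=\frac1{(x+\delta)^{p}(1+x)^{2}},\quad \psi(x)=\psi_0(x)\Bigl(1+\int_0^xg\Bigr),\quad \phi(x)=\int_x^\infty\psi .
$$
We evaluate these functions at $x=X$. Integrating over $[X,X+\rho]$, we see that $\rho\psi\le C\phi$. Also $\phi\le C(1+\rho^{3/4-p})$. Next,
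$$
L\phi=2\psi\Bigl(G-B_0+\frac{pa}\rho+\frac{2a}{1+X}\Bigr)-2\psi_0\,ag,\qquad
\frac{pa}\rho-B_0\le-\frac{\kappa r+B_0\delta}{\rho}.
$$
Together with~\eqref{3.5}, this gives
$$
L\phi\le-2\psi_0\,(B_0\delta/\rho+ag)+C\phi\,(1+Z).
$$
Fix $K\ge4C$. By~\eqref{2.3},
$$
L(W\phi)\le-2W\psi_0\,(B_0\delta/\rho+ag)+C_KW\phi,
$$
and Lemma~\ref{l2.2} yields
\begin{equation}\label{3.6}
\E\,W\psi_0\bigl(\delta/\rho+a\,g(X)\bigr)\le C\,\E\,W\bigl(1+\rho^{3/4-p}\bigr).
\end{equation}
If the right-hand side is bounded uniformly in~$\delta$ and~$\nu$, then
\begin{equation}\label{3.7}
\E\,W\I_{\{X\le\delta\}}\le C\delta^p\quad\mbox{for }0<\delta\le1.
\end{equation}
For $p\le3/4$ it is bounded by~\eqref{2.4}. For $p>3/4$ it is bounded as soon as~\eqref{3.7} holds with the exponent $p-1/2$. In finitely many steps we reach $p=\kappa$, which proves~(i).

\smallskip
{\it Proof of~{\rm(ii)}}.
By Weyl's law, $b_j^2\ge c\alpha_j^{-s}$ for some $s\ge2$. Interpolation gives $a\ge c|u|_{-s}^2\ge cX^{1+s}G^{-s}$, so that $Wa\ge cX^{1+s}$. Thus $W\psi_0a$ is bounded below when~$X$ lies in a segment of~$(0,\infty)$. Inequality~\eqref{3.6} with $p=1/2$ now proves the assertion for~$\HH_0$.

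For~$\HH_1$, let $g\ge0$ be supported in $[2h,R]$, where $0<2h<R$, and let $\int g\le1$. Take a smooth non-decreasing function~$\chi_0$ equal to~$0$ on~$[0,h]$ and to~$1$ on~$[2h,\infty)$, and set
$$
\chi(x)=\chi_0(x)\Bigl(1+\int_0^x\!\!\int_t^\infty g(t')\,dt'dt\Bigr).
$$
Let $p\ge0$ be an integer. On $\{\HH_1\ge h\}$, inequality~\eqref{2.2} gives
$$
L\rho^{-p}\le C\rho^{-p-1}(1+G)\le C\rho^{-p}Z.
$$
By~\eqref{2.3}, for all sufficiently large~$K$ we have $L(W\rho^{-p})\le(C-Z)W\rho^{-p}$ on this set. The derivatives of~$\chi$ vanish outside $[h,R]$, and $0\le\chi'\le C$, $\chi''\le C-g$. Using~\eqref{2.1}, we obtain
$$
L\bigl(\chi(\HH_1)W\rho^{-p}\bigr)\le W\rho^{-p}\Bigl(C\,\I_{\{\HH_1\ge h\}}-Z\,\I_{\{\HH_1\ge2h\}}-\tfrac12g(\HH_1)\,\Xi\Bigr),
$$
with~$C$ independent of~$g$ and~$\delta$. Apply Lemma~\ref{l2.2} and let $\delta\to0$:
\begin{equation}\label{3.8}
\E\,WX^{-p}\bigl(Z\,\I_{\{\HH_1\ge2h\}}+g(\HH_1)\,\Xi\bigr)\le C\,\E\,WX^{-p}\I_{\{\HH_1\ge h\}}.
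\end{equation}
By~\eqref{2.2}, $Z\ge c_h/X$ on $\{\HH_1\ge2h\}$. Induction on~$p$, starting from~\eqref{2.4}, therefore shows that the right-hand side of~\eqref{3.8} is bounded for all $p,h,K$.

It remains to prove that $\Xi\ge cX^{2(s-1)}$ on $\{\HH_1\le R\}$. Let $\xi\in H_0^1$ solve $-\Delta\xi+\lambda|u|^2\xi=u$. The maximum principle gives $|\xi|\le(-\Delta)^{-1}|u|$, so that $\|\xi\|_{L^\infty}\le C\|u\|_{L^4}$ and $\|\Delta\xi\|\le C_R$. Hence
$$
X=(\xi,\NN(u))\le C_R|\NN(u)|_{-2}.
$$
Since $|\NN(u)|_{-1}\le C_R$, interpolation gives
$$
X^{s-1}\le C|\NN(u)|_{-1}^{s-2}\,|\NN(u)|_{-s}\le C\sqrt\Xi.
$$
Taking $p\ge2(s-1)$ in~\eqref{3.8}, we get $\E\,g(\HH_1)\le C$, as required. \qed

\subsection{Proof of assertion~(B)}
\label{s3.5}
We first record a consequence of Proposition~\ref{p3.2}(i), valid for all $d\le4$. Let~$f$ be~$\HH_0$, $\HH_1$, or $(\HH_0,\HH_1)$, and let~$\Gamma$ be a Borel set of Lebesgue measure zero. Recall that $d\HH_0(v)[w]=(v,w)$ and $d\HH_1(v)[w]=(i\dot v,w)$. So for almost every trajectory with $f(v(0))\in\Gamma$, either all the $\langle v(t),e_j\rangle$, $j\in J$, vanish identically, or $\langle i\dot v-\gamma v,e_j\rangle=0$ for $j\in J$ and some $\gamma\in\R$. In both cases,
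\begin{equation}\label{3.9}
e^{i\gamma t}\langle v(t),e_j\rangle\mbox{ does not depend on $t$ for $j\in J$}.
\end{equation}
If $f=\HH_0$ or $f=\HH_1$, we can take $\gamma=0$.

Now let $d=1$. Rescaling $t$, $x$ and~$u$, we may assume that $D=(0,\frac12)$ and $\lambda=2$; this multiplies all the~$b_j$ by one constant. We identify functions on~$D$ with their odd extensions to~$\T$. Almost surely $v(0)\in H^2(\T)$, and $v(t)=\Phi_tv(0)$ by uniqueness in~$H^1(\T)$.

\smallskip
{\it Step 1: the force is tangent to closed gaps and to resonances}.
Call an odd function $u\in H^2(\T)$ {\it good\/} if the following hold for all $w\in E_J$:
\begin{itemize}
\item[(a)] $dz_n(u)[w]=0$ for $n\notin S(u)$;
\item[(b)] $m\cdot d\omega(u)[w]=0$ for each integer vector~$m$ with finite support in~$S(u)$ such that $m\cdot\omega(u)=0$.
\end{itemize}
We claim that $\mu$-almost every~$u$ is good. Property~(a) follows from Proposition~\ref{p3.2}(ii). To prove~(b), fix~$m$. By~(F2), the functions $\xi_n(u)=z_n(\Phi_1u)\overline{z_n(u)}$ are smooth on~$L^2$, and hence so is
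$$
f=\Im\Bigl(\,\prod_{m_n>0}\xi_n^{m_n}\prod_{m_n<0}\bar\xi_n^{\,-m_n}\Bigr).
$$
On~$H^1$ we have $f=-\sin(m\cdot\omega)\prod_nI_n^{|m_n|}$, so~$f$ is a first integral. At the points considered in~(b), we have $f=0$ and $df=-\bigl(\prod_nI_n^{|m_n|}\bigr)\,m\cdot d\omega$. Apply Proposition~\ref{p3.2}(i) with $\Gamma=\{0\}$ and $t=0$. There are countably many~$m$, so the claim follows.

By stationarity, almost surely $v(t)$ is good for all rational $t\ge0$.

\smallskip
{\it Step 2: for such a trajectory, $\langle v(t),w\rangle$ is non-constant for every non-zero $w\in E_J$}.
Suppose that it is constant for some $w\ne0$. Multiplying~$w$ by a complex number of modulus one, we may assume that $(v(t),w)=0$ for all~$t$.

Fix a rational $t\ge0$, and put $u=v(t)$ and $\eta_n=d\omega_n(u)[w]$. The sequence~$(\eta_n)$ is bounded by~(F2). By~(b) and Kronecker's theorem, for each $s\in\R$ the point $(e^{-is\eta_n})_{n\in S(u)}$ lies in the closure of $\{(e^{-it'\omega_n})_{n\in S(u)}:t'\ge0\}$ in the product topology. Hence the function~$u_s$ with coordinates $e^{-is\eta_n}z_n(u)$ lies in the $L^2$-closure of the trajectory, and $\langle u_s,w\rangle$ does not depend on~$s$. Differentiating at $s=0$ and using~\eqref{2.7}, we get
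$$
0=\sum_n\Im\bigl(-i\eta_nz_n\,\overline{dz_n[w]}\bigr)=-\frac12\sum_nd\omega_n[w]\,dI_n[w].
$$
By Proposition~\ref{p3.3}, all the $dI_n[w]$ vanish. Together with~(a), this gives
\begin{equation}\label{3.10}
dz_n(v(t))[w]\in i\R\,z_n(v(t))\quad\mbox{for all $n$ and all rational $t\ge0$}.
\end{equation}

Let $w(t)=d\Phi_t(v(0))[w]$ be the solution of the linearised equation with $w(0)=w$. It is $C^1$ in~$t$ with values in~$L^2$, since $v(0),w\in H^2$. By~(F1) and by~\eqref{3.10} at time zero,
$$
dz_n(v(t))[w(t)]=e^{-it\omega_n}\bigl(dz_n[w]-it\,d\omega_n[w]\,z_n\bigr)\in i\R\,z_n(v(t)),
$$
where the bracket is evaluated at~$v(0)$. Comparing this with~\eqref{3.10} and using~\eqref{2.7}, we see that $\Im\langle w(t),w\rangle=0$ for all rational $t\ge0$. On the other hand, with $u=v(0)$,
$$
\Im\langle\dot w(0),w\rangle=-\int\bigl(|w_x|^2+4|u|^2|w|^2+2\Re(u^2\bar w^2)\bigr)dx<0.
$$
This is a contradiction.

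\smallskip
{\it Step 3: densities}.
If $f=\HH_0$ or $f=\HH_1$, then~\eqref{3.9} with $\gamma=0$ contradicts Step~2. So $\mu\{f\in\Gamma\}=0$. Let $f=(\HH_0,\HH_1)$ and $|J|\ge2$. Choose a non-zero $w\in E_J$ with $\langle v(0),w\rangle=0$. Then~\eqref{3.9} gives $\langle v(t),w\rangle\equiv0$, which is again excluded by Step~2.

\smallskip
{\it Step 4: dimension}.
Let $n\le|J|$ be an integer, and let $E\subset E_J$ be a subspace of complex dimension~$n$. Suppose that~$u$ is good. By~(a) and~\eqref{2.7}, the form $\Im\langle\cdot,\cdot\rangle$ vanishes on the common kernel in~$E$ of the functionals~$dI_l(u)$, $l\in\Z$. This form is symplectic on~$E$, so the kernel has real dimension at most~$n$. Thus some~$n$ of the~$dI_l(u)$ are linearly independent on~$E$.

Let $\KK\subset L^2$ be a Borel set of Hausdorff dimension less than~$n$. Each map $f=(I_{l_1},\dots,I_{l_n})$ is locally Lipschitz, so $f(\KK)$ lies in a Borel set of Lebesgue measure zero. By Proposition~\ref{p3.2}(i), for $\mu$-almost every $u\in\KK$, any~$n$ of the~$dI_l(u)$ are linearly dependent on~$E$. Hence $\mu(\KK)=0$. \qed

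\subsection{Proof of assertion~(C)}
\label{s3.6}
Let $2\le d\le4$. In Steps~1 and~2, $v\in L^2(0,1;H^2)\cap L^\infty(0,1;H_0^1)$ is a deterministic solution of~\eqref{nls}, $\gamma\in\R$, and $U=e^{i\gamma t}v$. Thus
\begin{equation}\label{3.11}
i\dot U=-\Delta U+\lambda|U|^2U-\gamma U.
\end{equation}

{\it Step 1: if $\langle U(t),e_j\rangle$ is constant for all $j>N$, then~$U$ is constant}.
Let~$E$ be the complex span of $e_1,\dots,e_N$. The component of~$U$ in~$E$ solves a polynomial ODE, so $w=\dot U$ is a smooth function of~$t$ with values in~$E$. Since $H^2\subset L^p$ for all $p<\infty$, elliptic regularity applied to~\eqref{3.11} gives $U\in C^\infty([0,1]\times\bar D)$. Moreover, $U=\Delta U=0$ on~$\p D$. Differentiating~\eqref{3.11}, we find
\begin{equation}\label{3.12}
\lambda\,\p_t(|U|^2U)=i\dot w+\Delta w+\gamma w\in E.
\end{equation}
Hence the restriction of $\Delta^2(|U|^2U)$ to~$\p D$ does not depend on~$t$.

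We now compute this restriction. Let~$r$ be the distance to~$\p D$. Near the boundary, $\Delta=\p_r^2-H\p_r+\Delta_r$, where~$\Delta_r$ is tangential and, for $r=0$, $H$~is the sum of the principal curvatures. Let~$A$ and~$H_0$ be the boundary values of~$\p_rU$ and~$H$. The conditions $U=\Delta U=0$ give $U=Ar(1+\frac12H_0r)+O(r^3)$. Therefore
\begin{align*}
|U|^2U&=|A|^2A\,\bigl(r^3+\tfrac32H_0r^4\bigr)+O(r^5),\\
\Delta(|U|^2U)&=|A|^2A\,\bigl(6r+15H_0r^2\bigr)+O(r^3),\\
\Delta^2(|U|^2U)\bigr|_{\p D}&=24H_0|A|^2A.
\end{align*}
The open set $\Sigma=\{H_0\ne0\}\subset\p D$ is not empty: it contains any boundary point at maximal distance from the origin. The map $A\mapsto|A|^2A$ is injective, so~$A$ does not depend on~$t$ on~$\Sigma$. Thus $w=\p_rw=0$ on $[0,1]\times\Sigma$.

The left-hand side of~\eqref{3.12} equals $\lambda(2|U|^2w+U^2\bar w)$. So~\eqref{3.12} expresses~$\p_r^2w$ linearly through~$w$, $\bar w$, $\p_rw$ and the tangential and time derivatives of~$w$. By induction, $w$~vanishes to infinite order on~$\Sigma$. The projection of~$w$ to an eigenspace of~$\Delta$ is a polynomial in~$\Delta$ applied to~$w$, so it has zero Cauchy data on~$\Sigma$. It vanishes by unique continuation. Hence $w=0$.

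\smallskip
{\it Step 2: the numbers~$N^*$}.
Let $\KK_N$ be the set of pairs~$(v,\gamma)$ such that
$$
|\gamma|+\|v\|_{L^2(0,1;H^2)}+\|v\|_{L^\infty(0,1;H^1)}\le N,\qquad\max_{0\le t\le1}\|U(t)-U(0)\|\ge1/N.
$$
On~$\KK_N$, the derivative~$\dot v$ is bounded in $L^2(0,1;L^2)$. Convergence in~$L^2$ and boundedness in~$L^4$ allow us to pass to the limit in the cubic term. By the Arzel\`a--Ascoli theorem, $\KK_N$ is therefore compact in $C([0,1],L^2)\times\R$. By Step~1, it is covered by the open sets
$$
\{(v,\gamma):\langle U(t),e_j\rangle\mbox{ is non-constant}\},\qquad j\ge N.
$$
Choose $N^*\ge N$ so that the sets with $N\le j\le N^*$ already cover it.

If~$U$ is non-constant, then $(v,\gamma)\in\KK_N$ for all large~$N$. Under the hypothesis of~(C), it follows that~\eqref{3.9} forces~$U$ to be constant on~$[0,1]$, that is, $\NN(v(0))=\gamma v(0)$.

\smallskip
{\it Step 3: conclusion}.
For $f=\HH_0$ or $f=\HH_1$ we have $\gamma=0$ in~\eqref{3.9}. Then $\NN(v(0))=0$, so that $v(0)=0$. By~(A) this event has probability zero, and hence both laws have densities. For $f=(\HH_0,\HH_1)$ we obtain $\mu(\{f\in\Gamma\}\setminus\SW)=0$ for every null set~$\Gamma$. So the image of the restriction of~$\mu$ to the complement of~$\SW$ has a density.

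Finally, $f(\SW)$ has Lebesgue measure zero. Indeed, $(u,\gamma)\mapsto\NN(u)-\gamma u$ is a smooth Fredholm map from $(H^2\cap H_0^1)\times\R$ to~$L^2$. By the Lyapunov--Schmidt reduction, its zero set is covered by countably many finite-dimensional smooth manifolds. At each zero we have $d\HH_1=\gamma\,d\HH_0$, so the zeros are critical points for the restrictions of~$f$ to these manifolds, and Sard's theorem applies. This completes the proof of the Main Theorem. \qed

\end{document}
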